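\documentclass[a4paper,12pt]{article}

\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathscr{H}_0}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\xrightarrow{\PP_0}}
\newcommand{\cD}{\xrightarrow{\mathscr{D}_0}}
\newcommand{\vtwo}[2]{\begin{pmatrix} #1 \\ #2 \end{pmatrix}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}[thm]{Condition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Prediction-based inference for integrated diffusions:\\
a short proof without a rate condition}
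\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The integral of a stationary, $\rho$-mixing diffusion is recorded at the
times $i\Delta_n$, $i \le n$, with $\Delta_n \to 0$ and
$n\Delta_n \to \infty$. A theorem of J{\o}rgensen and S{\o}rensen states
that a prediction-based estimating function with one lag has a consistent
and eventually unique root, which is asymptotically normal if
$n\Delta_n^2 \to 0$. We give a short, self-contained proof, which also shows
that the assumption $n\Delta_n^2 \to 0$ can be deleted. After summation by
parts, only the leading term of a single increment is needed. Since the
estimating function is exactly unbiased, all approximation errors are then
controlled by one variance bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

A quantity modelled by a diffusion is often accessible only through its
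integral over time. One records a position instead of a velocity, or an
integrated volatility instead of the spot volatility. The observations are
then not Markovian, and the likelihood is rarely tractable.

The model considered here is
\begin{equation}\label{eq:X}
I_t = \int_0^t X_s \dd s, \qquad
dX_t = a(X_t;\theta)\,dt + b(X_t;\theta)\,dB_t,
\end{equation}
where $(X_t)$ is stationary with marginal law $\mu_\theta$ on an open
interval $S$, and $\theta \in \Theta \subseteq \R^d$. Observing
$I_{i\Delta_n}$ for $i \le n$ amounts to observing the local averages
\[
Y_i = \Delta_n^{-1}\int_{(i-1)\Delta_n}^{i\Delta_n} X_s \dd s,
\qquad i=1,\dots,n.
\]
All limits are taken in the scenario
\begin{equation}\label{eq:HF}
n \to \infty, \qquad \Delta_n \to 0, \qquad n\Delta_n \to \infty.
\end{equation}

Prediction-based estimating functions are due to \citet{S00}, and
\citet{DS04} used them for integrated diffusions with a fixed sampling
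interval. \citet{G00,G06} obtained small-time expansions of the $Y_i$ and
built contrast estimators on them. Under \eqref{eq:HF}, prediction-based
estimators were analysed by \citet{JS21} when $X$ itself is observed, and by
\citet{JS26} for the model \eqref{eq:X}. The main result of the latter paper
is its Theorem~5.6, on existence, uniqueness, consistency and asymptotic
normality for predictors with one lag. Its proof, the only one we know of,
inserts Euler--It\^o expansions into the prediction coefficients and into
the estimating function, and treats the resulting products one by one. Two
remainder estimates, in the proof of Lemma~5.5 there, are stated with their
proofs omitted on account of length. Asymptotic normality is obtained when
$n\Delta_n^2 \to 0$.

We prove that theorem under \eqref{eq:HF} alone (Theorem~\ref{thm:main}).
The proof rests on two observations. First, the identity
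\begin{equation}\label{eq:sbp}
x(y-x) = \tfrac12(y^2-x^2) - \tfrac12(y-x)^2
\end{equation}
turns the difficult coordinate of the estimating function into a telescoping
sum and a sum of squared increments, and for a square the leading term of
the increment suffices. Second, the estimating function has mean exactly
zero at the true parameter. No bias has to be estimated, and the variance of
the approximation error is negligible however slowly $\Delta_n$ tends to
zero.

The individual tools are known. The use of \eqref{eq:sbp} is familiar from
unit root regression; see \citet{P87}. The factor $2/3$ in the variance of
differences of averages goes back to \citet{W60}, and
Proposition~\ref{prop:local} is a weak form of the expansions of
\citet{G00}. Variances of Riemann sum errors for stationary Markov processes
were studied through the semigroup by \citet{AC18}. The passage from the
Poisson equation to a central limit theorem is classical \citep{B82} and is
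also used by \citet{JS21,JS26}. The estimating equation is solved by
contraction, as in \citet{JaS18}. Finally, it is known that exact
\emph{martingale} estimating functions need no rate condition; see e.g.\
\citet{JkS19}. Our contribution is the combination of these tools, in which
unbiasedness takes over the role of the martingale property.

Section~\ref{sec:prelim} fixes notation and assumptions.
Section~\ref{sec:exp} gives the expansion of an increment,
Section~\ref{sec:limits} the variance bound and its consequences, and
Section~\ref{sec:asymp} the results on estimators. All proofs are in
Section~\ref{sec:proofs}, and Section~\ref{sec:concl} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and concepts}

\begin{enumerate}
\item The true parameter is $\theta_0$, and we write $\PP_0$, $\E_0$,
$\mu_0$, etc. We abbreviate $\Delta=\Delta_n$ and $T=(n-1)\Delta_n$, so that
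$T/(n\Delta_n)\to1$.

\item $\mu_\theta(g)=\int g \dd\mu_\theta$. The $L^k$-norm of a random
variable is $\|\cdot\|_k$, and $\|g\|_k=\|g(X_0)\|_k$ for a function $g$ on
$S$. ``Every $L^k$'' refers to $1\le k<\infty$.

\item $\C^j_p$ is the class of $j$ times continuously differentiable
functions on $S$ which, together with these derivatives, are bounded by a
polynomial in $|x|$. A prime denotes differentiation in $x$, and
$\partial_\theta$ denotes the Jacobian in $\theta$.

\item The generator and the transition operators are
$\LL_\theta g = a(\cdot;\theta)g'+\frac12 b^2(\cdot;\theta)g''$ and
$P_tg(x)=\E_0(g(X_t)\mid X_0=x)$.

\item The potential of $g\in L^2(\mu_0)$ with $\mu_0(g)=0$ is
$U_0g=\int_0^\infty P_tg\dd t$; the integral converges in $L^2(\mu_0)$ by
\eqref{eq:gap} below. We put
\[
\HH=\{g\in\C^0_p:\ \mu_0(g)=0,\ U_0g\in\C^2_p\}.
\]
This contains the class of the same name in \citet{JS26}, where
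$g\in\C^4_p$ is required.
\end{enumerate}

\subsection{Model assumption}\label{ssec:model}

The following assumptions, taken from \citet{JS26}, are in force throughout.

\begin{cond}\label{cond:X}
The point $\theta_0$ is interior to $\Theta$. For each $\theta\in\Theta$:
\begin{itemize}
\item under $\PP_\theta$, the process $X$ solves \eqref{eq:X} in the
filtration $\F_t=\sigma(X_0,B_s,\,s\le t)$, with $X_0\sim\mu_\theta$
independent of the Brownian motion $B$, and $X$ is stationary and
$\rho$-mixing;
\item $a(\cdot;\theta)$ and $b(\cdot;\theta)$ belong to $\C^2_p$ and grow at
most linearly, and $b(\cdot;\theta)>0$;
\item $\mu_\theta$ has moments of all orders.
\end{itemize}
\end{cond}

In particular, $X$ is an ergodic, time-homogeneous Markov process with
respect to $(\F_t)$.

Hypotheses on derivatives in $\theta$ need an interpretation if $\Theta$ is
not open. For convex $\Theta$ the derivatives may be taken within $\Theta$.
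Otherwise such hypotheses are understood, as usual, to hold on an open set
containing $\Theta$. This matters only for uniqueness in compact sets that
meet the boundary of $\Theta$.

\subsection{Prediction-based estimating functions}

Fix $f:S\to\R$ and put
\[
F_i=f(Y_i),\qquad Z_i=(1,F_i)^\top,\qquad Q_i=\Delta^{-1}(F_{i+1}-F_i)^2 .
\]
Predicting $F_i$ by a constant gives, for $d=1$, the estimating function
\begin{equation}\label{eq:G0}
G_n(\theta)=\sum_{i=1}^n\,[F_i-\E_\theta F_1].
\end{equation}
Predicting $F_{i+1}$ by an affine function of $F_i$ gives, for $d=2$,
\begin{equation}\label{eq:G1}
G_n(\theta)=\sum_{i=1}^{n-1}Z_i\,[F_{i+1}-Z_i^\top\breve a_n(\theta)],
\end{equation}
where $\breve a_n(\theta)=(\breve a_n(\theta)_0,\breve a_n(\theta)_1)^\top$
holds the coefficients of the best such predictor:
\begin{equation}\label{eq:coef}
\breve a_n(\theta)_1=\frac{\Cov_\theta(F_1,F_2)}{\Var_\theta F_1},\qquad
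\breve a_n(\theta)_0=(1-\breve a_n(\theta)_1)\,\E_\theta F_1 .
\end{equation}
In connection with \eqref{eq:G1}, the variances $\Var_\theta F_1$ and
$\Var_\theta f(X_0)$ are positive, as the definitions \eqref{eq:coef} and
\eqref{eq:K} presuppose. By stationarity and \eqref{eq:coef}, both
estimating functions are unbiased:
\begin{equation}\label{eq:unbiased}
\E_0G_n(\theta_0)=0\quad\text{for every }n.
\end{equation}

A sequence $(\hat\theta_n)$ consists of \emph{$G_n$-estimators} if
$\PP_0(G_n(\hat\theta_n)=0)\to1$. We call it \emph{eventually unique on
compact sets} if, for each compact $\K\subseteq\Theta$, the probability that
$G_n$ has a zero in $\K\setminus\{\hat\theta_n\}$ tends to $0$. In that case
$\PP_0(\tilde\theta_n\ne\hat\theta_n)\to0$ for all $G_n$-estimators
$\tilde\theta_n$ with $\PP_0(\tilde\theta_n\in\K)\to1$.

\section{A first-order expansion}\label{sec:exp}

The next proposition is all we need about small time intervals. It asserts
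no rate of convergence.

\begin{prop}\label{prop:local}
Fix $\theta\in\Theta$. The following limits hold in every $L^k(\PP_\theta)$.
\begin{itemize}
\item[(a)] If $g\in\C^0_p$, then $g(X_s)\to g(X_0)$ as $s\to0$, and
$g(Y_1)\to g(X_0)$.
\item[(b)] If $f\in\C^1_p$ and $h_\theta=b(\cdot;\theta)f'$, there are
variables $\eta_n\sim\N(0,2/3)$, independent of $X_0$, such that
\[
\Delta^{-1/2}(F_2-F_1)-h_\theta(X_0)\eta_n\to0 .
\]
Consequently, $Q_1$ is bounded in every $L^k$, and
$\E_\theta(Q_1\mid X_0)\to\frac23h_\theta^2(X_0)$.
\end{itemize}
\end{prop}

\section{Limit theory for local functionals}\label{sec:limits}

In this section we work under $\PP_0$. Consider variables
\[
\zeta_i=\Psi_n\big((X_{(i-1)\Delta+s})_{0\le s\le2\Delta}\big),\qquad i\ge1,
\]
where $\Psi_n$ is a measurable functional. We call $(\zeta_i)$ a \emph{local
array with limit $\phi\in\C^0_p$} if
\[
\sup_n\|\zeta_1\|_2<\infty
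\qquad\text{and}\qquad
\|\E_0(\zeta_1\mid X_0)-\phi(X_0)\|_2\to0 .
\]
For vectors and matrices the definition applies entrywise. By
Proposition~\ref{prop:local}, if $f\in\C^1_p$, then
\begin{equation}\label{eq:examples}
(F_i),\ (F_i^2),\ (Q_i)\quad\text{are local arrays with limits}\quad
f,\ f^2,\ \tfrac23h_0^2 .
\end{equation}

\begin{lem}\label{lem:var}
For a real-valued local array with limit $\phi$,
\begin{equation}\label{eq:var}
\Var_0\Big(\Delta\sum_{i=1}^{n-1}\zeta_i-\int_0^T\phi(X_s)\dd s\Big)=o(T),
\end{equation}
and $(n-1)^{-1}\sum_{i=1}^{n-1}\zeta_i\cP\mu_0(\phi)$.
\end{lem}

For an exactly centred array, \eqref{eq:var} bounds a second moment and
yields a central limit theorem.

\begin{lem}\label{lem:clt}
Let $(\zeta_i)$ be an $\R^d$-valued local array with limit $\phi$, such that
$\E_0\zeta_1=0$ for every $n$. Suppose that $\phi=-\LL_0u$ $\mu_0$-a.e.,
where $u$ has coordinates in $\C^2_p$. Then
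\[
\frac{\Delta}{\sqrt T}\sum_{i=1}^{n-1}\zeta_i\cD
\N_d\Big(0,\ \mu_0\big(b^2(\cdot;\theta_0)\,u'(u')^\top\big)\Big).
\]
\end{lem}

\section{Asymptotic theory}\label{sec:asymp}

As in \citet{JS26}, regularity in $\theta$ is imposed through a remainder
$R(\Delta_n;\theta)$, specified below for each estimating function. It is
required to be differentiable in $\theta$, with
\begin{equation}\label{eq:dR}
\limsup_{n\to\infty}\ \sup_{\theta\in\K}
\|\partial_\theta R(\Delta_n;\theta)\|<\infty
\quad\text{for every compact }\K\subseteq\Theta .
\end{equation}

\subsection{Simple predictor spaces}

We first record the counterpart of Theorem~5.2 of \citet{JS26}, without the
assumption $n\Delta_n^3\to0$ made there. It is not used for the main theorem.

\begin{thm}\label{thm:simple}
Let $G_n$ be given by \eqref{eq:G0}, with $\Theta$ an interval. Suppose that
$f^*=f-\mu_0(f)\in\HH$, that $m(\theta)=\mu_\theta(f)$ is $\C^1$ with
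nowhere vanishing derivative, and that \eqref{eq:dR} holds for the remainder
defined by $\E_\theta F_1=m(\theta)+\Delta_nR(\Delta_n;\theta)$. Then there
are consistent $G_n$-estimators $\hat\theta_n$, eventually unique on compact
sets, and
\[
\sqrt{n\Delta_n}\,(\hat\theta_n-\theta_0)\cD
\N\big(0,\ 2\mu_0(f^*U_0f^*)/[\partial_\theta m(\theta_0)]^2\big).
\]
\end{thm}

\subsection{1-lag predictor spaces}

Now let $G_n$ be given by \eqref{eq:G1}, with $f\in\C^2_p$. Define
\begin{equation}\label{eq:K}
K_f(\theta)=\frac{\mu_\theta(f\LL_\theta f)+\frac16\mu_\theta(h_\theta^2)}
{\Var_\theta f(X_0)}
\end{equation}
and
\[
\beta_n(\theta)=\frac1\Delta\left[\vtwo01-\breve a_n(\theta)\right],\quad
\beta(\theta)=K_f(\theta)\vtwo{\mu_\theta(f)}{-1},\quad
\Gamma=\begin{pmatrix}1&\mu_0(f)\\ \mu_0(f)&\mu_0(f^2)\end{pmatrix}.
\]

\begin{lem}\label{lem:beta}
For every $\theta\in\Theta$, $\beta_n(\theta)\to\beta(\theta)$.
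\end{lem}

\begin{cond}\label{cond:G}
The function $f$ belongs to $\C^2_p$, and
\begin{itemize}
\item $f_1^*=K_f(\theta_0)[\mu_0(f)-f]$ and
$f_2^*=f\LL_0f+\frac16h_0^2+ff_1^*$ belong to $\HH$;
\item $\mu_\theta(f)$ and $K_f(\theta)$ are $\C^1$ functions of $\theta$;
\item \eqref{eq:dR} holds for the remainder defined by
$\breve a_n(\theta)=(0,1)^\top-\Delta_n\beta(\theta)
+\Delta_n^{3/2}R(\Delta_n;\theta)$.
\end{itemize}
\end{cond}

Identifiability is expressed by $W(\theta)=\Gamma\,\partial_\theta\beta(\theta)$
and $\gamma(\theta_0;\theta)=\Gamma[\beta(\theta)-\beta(\theta_0)]$.
Multiplying out and using \eqref{eq:K} gives
\[
\gamma(\theta_0;\theta)=
\vtwo{K_f(\theta)[\mu_\theta(f)-\mu_0(f)]}
{\mu_0(f\LL_0f)+\frac16\mu_0(h_0^2)
-K_f(\theta)[\mu_0(f^2)-\mu_0(f)\mu_\theta(f)]},
\]
so $W$ and $\gamma$ are the functions that appear in \citet{JS26}.

\begin{thm}\label{thm:main}
Let Conditions \ref{cond:X} and \ref{cond:G} hold. Suppose that
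$W(\theta_0)$ is invertible and that $\gamma(\theta_0;\theta)\ne0$ for
$\theta\ne\theta_0$. Then, under \eqref{eq:HF}:
\begin{itemize}
\item There are consistent $G_n$-estimators $\hat\theta_n$, eventually
unique on compact sets.
\item They satisfy
\[
\sqrt{n\Delta_n}\,(\hat\theta_n-\theta_0)\cD
\N_2\big(0,\ W(\theta_0)^{-1}V_0(f)(W(\theta_0)^{-1})^\top\big),
\]
where
\[
V_0(f)=\mu_0\big(b^2(\cdot;\theta_0)\,vv^\top\big),\qquad
v=\vtwo{(U_0f_1^*)'}{(U_0f_2^*)'+ff'} .
\]
\end{itemize}
\end{thm}

The conclusions, including the covariance matrix, are those of Theorem~5.6
of \citet{JS26}. The hypotheses are weaker: $n\Delta_n^2\to0$ is not
assumed, and $f$, $f_1^*$, $f_2^*$ need not belong to $\C^4_p$.

\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{Auxiliary results}

Besides basic stochastic calculus and the ergodic theorem, we use the
martingale central limit theorem in the following form
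\citep[Theorem~7.1.4]{EK86}: if $M$ is a continuous $\R^d$-valued local
martingale with $M_0=0$, and $\langle M\rangle_t/t$ converges in probability
to a constant matrix $V$ as $t\to\infty$, then $M_t/\sqrt t$ converges in
law to $\N_d(0,V)$.

We also need three standard facts, whose proofs we recall. First, there are
$C,\lambda>0$ such that
\begin{equation}\label{eq:gap}
\|P_tg-\mu_0(g)\|_2\le Ce^{-\lambda t}\|g\|_2,\qquad g\in L^2(\mu_0),\ t\ge0.
\end{equation}
Indeed, let $\rho(t)$ be the mixing coefficient. For centred $g$ we have
$\|P_tg\|_2^2=\E_0[P_tg(X_0)g(X_t)]\le\rho(t)\|P_tg\|_2\|g\|_2$. Thus the
contraction $P_t$ has norm less than one on centred functions for some $t$,
and the semigroup property gives \eqref{eq:gap}. Second, It\^o's formula and
stationarity give $\mu_\theta(\LL_\theta(g^2))=0$ for $g\in\C^2_p$, that is,
\begin{equation}\label{eq:energy}
\mu_\theta(g\LL_\theta g)
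=-\tfrac12\mu_\theta\big(b^2(\cdot;\theta)(g')^2\big).
\end{equation}
Third,
\begin{equation}\label{eq:poisson}
\LL_0U_0g=-g\quad\mu_0\text{-a.e.},\qquad g\in\HH .
\end{equation}
To see this, let $u=U_0g$. Then $P_tu-u$ equals $-\int_0^tP_sg\dd s$ by the
semigroup property, and equals $\int_0^tP_s\LL_0u\dd s$ by It\^o's formula.
Divide by $t$ and let $t\to0$ in $L^2(\mu_0)$, using
Proposition~\ref{prop:local}(a).

The next lemma is the usual argument for solving an estimating equation; cf.\
\citet{JaS18}.

\begin{lem}\label{lem:root}
Suppose that $H_n=G_n/T$ has the form
\begin{equation}\label{eq:affine}
H_n(\theta)=H_n(\theta_0)+\Gamma_n[\beta_n(\theta)-\beta_n(\theta_0)],
\end{equation}
where $\sqrt T\,H_n(\theta_0)\cD\N_d(0,V)$ and $\Gamma_n\cP\Gamma$, a
constant matrix. Let the functions $\beta_n$ be non-random and
differentiable, with $\beta_n\to\beta\in\C^1$ pointwise on $\Theta$ and
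$\partial_\theta\beta_n\to\partial_\theta\beta$ uniformly on compact sets.
Suppose that $W_0=\Gamma\partial_\theta\beta(\theta_0)$ is invertible and
that $\gamma(\theta)=\Gamma[\beta(\theta)-\beta(\theta_0)]$ vanishes only at
$\theta_0$. Then there are consistent $G_n$-estimators $\hat\theta_n$,
eventually unique on compact sets, and
$\sqrt T(\hat\theta_n-\theta_0)\cD\N_d(0,W_0^{-1}V(W_0^{-1})^\top)$.
\end{lem}

\begin{proof}
Let $\Phi_n(\theta)=\theta-W_0^{-1}H_n(\theta)$. Its Jacobian converges in
probability, uniformly on compact sets, to
$I-W_0^{-1}\Gamma\partial_\theta\beta(\theta)$, which is continuous and
vanishes at $\theta_0$. Also $\Phi_n(\theta_0)\cP\theta_0$. So there is a
closed ball $A\subseteq\Theta$ centred at $\theta_0$ such that, with
probability tending to one, $\Phi_n$ is $\frac12$-Lipschitz on $A$ and maps
$A$ into itself. On this event let $\hat\theta_n$ be its fixed point, and
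elsewhere give $\hat\theta_n$ any fixed value. The fixed point is
measurable, as a limit of iterates. It is the only zero of $G_n$ in $A$, and
\[
|\hat\theta_n-\theta_0|\le2|W_0^{-1}H_n(\theta_0)|=O_{\PP_0}(T^{-1/2}).
\]
The supremum of $\|\partial_\theta\Phi_n\|$ over the segment from $\theta_0$
to $\hat\theta_n$ is therefore $o_{\PP_0}(1)$, and
\[
\hat\theta_n-\theta_0+W_0^{-1}H_n(\theta_0)
=\Phi_n(\hat\theta_n)-\Phi_n(\theta_0)=o_{\PP_0}(T^{-1/2}).
\]
This gives the limit law.

Let $\K\subseteq\Theta$ be compact. Apply the mean value inequality to
$\beta_n-\beta$, on the convex hull of $\K$ if $\Theta$ is convex, and
otherwise on finitely many small closed balls centred in $\K$ that cover
$\K$ (see Subsection~\ref{ssec:model}). It shows that $\beta_n\to\beta$
uniformly on $\K$, so $\sup_\K|H_n-\gamma|\cP0$. Since $|\gamma|$ is bounded
away from zero on the compact set $\K\setminus\operatorname{int}A$, the
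probability that $G_n$ vanishes somewhere in this set tends to $0$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We suppress $\theta$. By stationarity and Minkowski's inequality, $X_s$,
$Y_1$ and $Y_2$ have $L^k$-norm at most $\|X_0\|_k$. Hence, for
$g\in\C^0_p$, the variables
\[
g(X_s),\qquad g(Y_1),\qquad
J_n(g)=\int_0^1g\big(Y_1+w(Y_2-Y_1)\big)\dd w
\]
are bounded in every $L^k$. By continuity of the paths they tend to $g(X_0)$
almost surely, as $s\to0$ and $n\to\infty$ respectively. By uniform
integrability they do so in every $L^k$. This proves (a).

Write $X_t=X_0+b(X_0)B_t+e_t$, where
$e_t=\int_0^ta(X_s)\dd s+\int_0^t[b(X_s)-b(X_0)]\,dB_s$. For $k\ge2$, the
Burkholder--Davis--Gundy and Minkowski inequalities and (a) give
\[
\sup_{t\le2\Delta}\|e_t\|_k\le2\Delta\|a\|_k
+C_k\sqrt\Delta\sup_{s\le2\Delta}\|b(X_s)-b(X_0)\|_k=o(\sqrt\Delta).
\]
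Therefore, with an error that tends to zero in every $L^k$,
\[
\frac{Y_2-Y_1}{\sqrt\Delta}
=\Delta^{-3/2}\int_0^\Delta(X_{s+\Delta}-X_s)\dd s=b(X_0)\eta_n+o(1),
\]
where $\eta_n=\Delta^{-3/2}\int_0^\Delta(B_{s+\Delta}-B_s)\dd s$. This
variable is centred Gaussian and independent of $X_0$, with variance
$\Delta^{-3}\int_0^\Delta\!\int_0^\Delta(\Delta-|s-t|)\dd s\dd t=2/3$.
Since $F_2-F_1=J_n(f')(Y_2-Y_1)$, H\"older's inequality gives the expansion
in (b), and then $Q_1-h^2(X_0)\eta_n^2\to0$ in every $L^k$. The remaining
claims follow, the last by conditioning on $X_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
The variable in \eqref{eq:var} is $\Delta\sum_{i=1}^{n-1}D_i$, where
\[
D_i=\zeta_i-\frac1\Delta\int_{(i-1)\Delta}^{i\Delta}\phi(X_s)\dd s .
\]
The sequence $(D_i)$ is stationary, and $\|D_1\|_2$ is bounded in $n$. By
the Markov property,
$\E_0(D_i\mid\F_{(i-1)\Delta})=r_n(X_{(i-1)\Delta})$ for a function $r_n$
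that does not depend on $i$. By the definition of a local array and
Proposition~\ref{prop:local}(a), $\|r_n\|_2\to0$.

Let $j\ge2$. As $D_1$ is $\F_{2\Delta}$-measurable, conditioning on
$\F_{j\Delta}$ and then on $\F_{2\Delta}$, and using \eqref{eq:gap}, we get
\[
|\Cov_0(D_1,D_{1+j})|
=\big|\Cov_0\big(D_1,P_{(j-2)\Delta}r_n(X_{2\Delta})\big)\big|
\le Ce^{-\lambda(j-2)\Delta}\|D_1\|_2\|r_n\|_2 .
\]
For $j=0,1$ we use the bound $\|D_1\|_2^2$. Summing the covariances,
\[
\frac1T\Var_0\Big(\Delta\sum_{i=1}^{n-1}D_i\Big)
\le3\Delta\|D_1\|_2^2
+\frac{2C\Delta}{1-e^{-\lambda\Delta}}\|D_1\|_2\|r_n\|_2\to0 .
\]
This is \eqref{eq:var}. Since also $\E_0D_1=\mu_0(r_n)\to0$, the average of
the $D_i$ tends to zero in $L^2$. The last claim follows from the ergodic
theorem for $T^{-1}\int_0^T\phi(X_s)\dd s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
We have $\mu_0(\phi)=\lim\E_0\zeta_1=0$, so in each coordinate the variable
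in \eqref{eq:var} has mean exactly zero and is $o_{\PP_0}(\sqrt T)$. By
It\^o's formula,
\[
\int_0^T\phi(X_s)\dd s=u(X_0)-u(X_T)+M_T,\qquad
M_t=\int_0^tu'(X_s)b(X_s;\theta_0)\,dB_s .
\]
Here $u(X_0)-u(X_T)=O_{\PP_0}(1)$ by stationarity, and
$\langle M\rangle_t/t\to\mu_0(b^2(\cdot;\theta_0)u'(u')^\top)$ by the
ergodic theorem. Apply the martingale central limit theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
The array $\zeta_i=F_i-\E_0F_1$ is centred and local with limit $f^*$, and
$\zeta_n=O_{\PP_0}(1)$. Lemma~\ref{lem:clt} with $u=U_0f^*$, together with
\eqref{eq:energy} and \eqref{eq:poisson}, gives
$\Delta G_n(\theta_0)/\sqrt T\cD\N(0,2\mu_0(f^*U_0f^*))$. Apply
Lemma~\ref{lem:root} to $\Delta G_n$, with $\Gamma_n=n/(n-1)$ and with
$-\E_\theta F_1$ and $-m(\theta)$ in the roles of $\beta_n(\theta)$ and
$\beta(\theta)$. Its hypotheses hold by Proposition~\ref{prop:local}(a),
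\eqref{eq:dR} and the strict monotonicity of $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beta}]
By stationarity,
$\Delta\E_\theta Q_1=2\Var_\theta F_1-2\Cov_\theta(F_1,F_2)$. Hence
\eqref{eq:coef} and Proposition~\ref{prop:local} give
\[
\beta_n(\theta)
=-\frac{\E_\theta Q_1}{2\Var_\theta F_1}\vtwo{\E_\theta F_1}{-1}
\longrightarrow
-\frac{\mu_\theta(h_\theta^2)}{3\Var_\theta f(X_0)}\vtwo{\mu_\theta(f)}{-1}.
\]
The limit is $\beta(\theta)$, because by \eqref{eq:energy} the numerator in
\eqref{eq:K} equals $(-\frac12+\frac16)\mu_\theta(h_\theta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $i$th term of \eqref{eq:G1} is
$Z_i(F_{i+1}-F_i)+\Delta Z_iZ_i^\top\beta_n(\theta)$. Applying
\eqref{eq:sbp} with $x=F_i$ and $y=F_{i+1}$, we obtain the exact formula
\begin{equation}\label{eq:key}
G_n(\theta)=\vtwo{F_n-F_1}{\frac12(F_n^2-F_1^2)}
+\Delta\sum_{i=1}^{n-1}
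\left[Z_iZ_i^\top\beta_n(\theta)-\vtwo{0}{\frac12Q_i}\right].
\end{equation}
Thus \eqref{eq:affine} holds with
$\Gamma_n=(n-1)^{-1}\sum_{i=1}^{n-1}Z_iZ_i^\top$, and $\Gamma_n\cP\Gamma$ by
\eqref{eq:examples} and Lemma~\ref{lem:var}. We have $\beta_n\to\beta$
pointwise by Lemma~\ref{lem:beta}. Since
$\beta_n=\beta-\Delta^{1/2}R(\Delta;\cdot)$, the Jacobians converge
uniformly on compact sets by \eqref{eq:dR}. By Lemma~\ref{lem:root}, it
remains to show that
\begin{equation}\label{eq:goal}
T^{-1/2}G_n(\theta_0)\cD\N_2(0,V_0(f)).
\end{equation}

Let $\zeta_i$ be the square bracket in \eqref{eq:key} at $\theta=\theta_0$.
By stationarity, the first term of \eqref{eq:key} has mean zero and is
bounded in $L^2$. It is therefore negligible in \eqref{eq:goal}, and
\eqref{eq:unbiased} shows that $\E_0\zeta_1=0$ for every $n$. By
\eqref{eq:examples}, Lemma~\ref{lem:beta} and the equality
$(1,f)\beta(\theta_0)=f_1^*$, the array $(\zeta_i)$ is local with limit
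\[
\phi=\vtwo{f_1^*}{ff_1^*-\frac13h_0^2}
=\vtwo{f_1^*}{f_2^*-\frac12\LL_0(f^2)},
\]
where we used $\frac12\LL_0(f^2)=f\LL_0f+\frac12h_0^2$. By
\eqref{eq:poisson}, $\phi=-\LL_0u$ $\mu_0$-a.e.\ for
\[
u=\vtwo{U_0f_1^*}{U_0f_2^*+\frac12f^2}.
\]
The coordinates of $u$ are in $\C^2_p$ and $u'=v$, so Lemma~\ref{lem:clt}
gives \eqref{eq:goal}.
\end{proof}

\section{Concluding remarks and extensions}\label{sec:concl}

Formula \eqref{eq:key} shows where a rate condition comes from. Replacing
$\beta_n(\theta_0)$ by its limit changes $T^{-1/2}G_n(\theta_0)$ by
$\sqrt T\,\Gamma_n[\beta(\theta_0)-\beta_n(\theta_0)]$. If the bracket is
only known to be $O(\Delta_n^{1/2})$, discarding this term requires
$n\Delta_n^2\to0$. With the exact coefficients, the means of all such errors
cancel by \eqref{eq:unbiased}. A restriction on $\Delta_n$ does become
relevant if the coefficients \eqref{eq:coef} are approximated when the
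estimator is computed.

The averaging in $Y_i$ enters the proof only through
Proposition~\ref{prop:local}. For direct observations $Y_i=X_{(i-1)\Delta}$,
that proposition holds with $\eta_n=B_\Delta/\sqrt\Delta$, whose variance is
$1$ instead of $2/3$. The same proof then gives Theorem~\ref{thm:main} with
the terms carrying the factor $\frac16$ deleted from $K_f$, $f_2^*$ and
$\gamma$. So the assumption $n\Delta_n^3\to0$ is likewise not needed for the
1-lag estimator of \citet{JS21}.

\end{document}
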